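# The last stability island in the planar circular restricted three-body problem with strong gravitational field

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the planar circular restricted three-body problem in which one primary has the potential $\mu/r^p$, with $p<2$. Numerical orbit classification has indicated that the stability islands around this primary vanish, and that the fractal structure fades, as $p$ approaches 2. We treat this limit analytically, for point masses and every mass ratio. If the Jacobi constant $C$ exceeds an explicit value $C_\sigma$, which depends on the sense of rotation, an island exists for all $p$ close to 2. Outside a discrete set of values of $C$, its radius is asymptotic to
$$\pi\sqrt{\frac{\mu}{2(C-C_\sigma)}}\;\Big/\log\frac1{2-p}.$$
Just outside the island there are hyperbolic sets of bounded orbits whose Hausdorff dimension tends to 3. We also show that any fixed collision radius hides both structures. The proofs rest on an exponentially small splitting formula, which reduces the motion near the edge of the island to the standard map.

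## 1 Introduction

In an open Hamiltonian system a test particle may remain bounded, escape, or collide with one of the bodies. For the planar circular restricted three-body problem (PCRTBP), Nagler [1] charted the initial conditions leading to each outcome. He found stability islands embedded in an intricate mixture of escape and collision basins.

Zotos [2] extended this classification to a second primary with potential $\mu/r^p$, $1\le p<2$, taking equal masses and a collision radius of $10^{-4}$. As $p$ grew, the collision basins of that primary expanded and the basin boundaries became smoother. At $p=1.95$ its stability islands were no longer seen. Deng, Ibrahim and Zotos [3] observed similar trends in Hill's problem.

Rigorous results are available on both sides of $p=2$. McGehee [4] described collisions in the one-centre problem. Deng and Ibrahim [5] proved for Hill's problem with $p\ge2$ that all interior orbits below the critical energy collide. For a fixed non-Newtonian exponent $p<2$ and a small mass ratio, Boscaggin, Dambrosio and Feltrin [6] constructed periodic orbits of a restricted problem. We know of no theorem describing how bounded motion is lost as $p\to2$.

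In this paper we prove such a theorem (Theorem 1, Section 4). Put $\ell=\log\frac{1}{2-p}$. The island around the strong primary survives, and its radius $r_\sigma$ obeys
$$\frac{A}{r_\sigma}=\ell+\log\ell+O(1),\qquad A=\pi\sqrt{\frac{\mu}{2(C-C_\sigma)}},$$
for all $C>C_\sigma$ outside a discrete set. We determine the $O(1)$ term to within $0.014$ in terms of one entire function. Neither the mass ratio nor $1/C$ is assumed small.

Several ideas come from earlier work. Touma and Tremaine [7] modelled eccentric orbits in power-law potentials by a kick at apocentre followed by a precession. Approximating such maps locally by the standard map goes back to Chirikov [8]. Our kick is exponentially small, and we compute it by continuation to complex time, in the tradition of Lazutkin. See [9] for this method, and [10] for a passage to the limit comparable to the one in our Appendix.

The paper is arranged as follows. Section 2 presents the model, and Section 3 derives the return map. Section 4 classifies the orbits near the strong primary, and Section 5 gives our conclusions. The kick is computed in the Appendix.

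## 2 Presentation of the model potential

The primaries $P_1$ and $P_2$ have masses $1-\mu$ and $\mu$, with $0<\mu<1$. They lie at $(-\mu,0)$ and $(1-\mu,0)$. As in [2],
$$\Omega=\frac{1-\mu}{r_1}+\frac{\mu}{r_2^{\,p}}+\frac{x^2+y^2}{2},\qquad \ddot x-2\dot y=\Omega_x,\qquad \ddot y+2\dot x=\Omega_y,$$
and the Jacobi constant is $C=2\Omega-\dot x^2-\dot y^2$. We write
$$\delta=2-p,\qquad \ell=\log(1/\delta),\qquad m=\sqrt{2\mu}.$$

Let $\sigma=1$ for direct and $\sigma=-1$ for retrograde motion around $P_2$. Set
$$x-1+\mu=r\cos\theta,\quad y=\sigma r\sin\theta,\quad s=\log r,\quad v=r\dot r,\quad L=r^2(\dot\theta+\sigma).$$
The tidal potential of $P_1$ is
$$W=(1-\mu)\left[(1+2r\cos\theta+r^2)^{-1/2}-1+r\cos\theta\right].$$
It is holomorphic for $|r|e^{|\operatorname{Im}\theta|}<1$, and
$$W=(1-\mu)\left[\tfrac14r^2(1+3\cos2\theta)-\tfrac18r^3(3\cos\theta+5\cos3\theta)+\dots\right].\tag{1}$$

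With $2h=(1-\mu)(3-\mu)-C$, the Jacobi integral reads
$$G:=\tfrac12\left(v^2+L^2-g(r)\right)-r^2(h+\sigma L+W)=0,\qquad g(r)=m^2r^\delta.\tag{2}$$
In the time $\tau$ defined by $dt=r^2d\tau$, the motion is the Hamiltonian flow of $G$:
$$s'=v,\quad v'=\tfrac12rg_r+r^2(2h+2\sigma L+2W+rW_r),\quad \theta'=L-\sigma r^2,\quad L'=r^2W_\theta.\tag{3}$$
These equations are reversible under $(\tau,\theta,v)\mapsto(-\tau,-\theta,-v)$.

We define
$$C_\sigma=(1-\mu)(3-\mu)+2\sigma m,$$
and for $C>C_\sigma$ we put $\lambda_0=(C-C_\sigma)^{-1/2}$ and $A=\pi m\lambda_0/2$. For equal masses, $C_{-1}=-3/4$ and $C_{+1}=13/4$. Every configuration-space diagram in [2] has $C>C_{-1}$.

Our surface of section is $\Sigma=\{v=0,\ \theta'>0\}$, restricted to small $r$. By (2) it is a punctured disc with coordinates $(r,\theta)$.

Fix a small $R>0$. An *encircling curve* is a Jordan curve of apocentres in $\Sigma\cap\{r\le R\}$ that surrounds $P_2$ and is mapped onto itself by the apocentre-to-apocentre return map $F$. The *radius of the island*, $r_\sigma(p)$, is the supremum of $r$ over all encircling curves.

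## 3 Analytical methods

Throughout this section $C>C_\sigma$ and $\delta$ is small. We write $O(\delta^\infty)$ for a function which, with each of its derivatives, is $O(\delta^n)$ for every $n$.

### 3.1 Ejection orbits

To construct coordinates, we temporarily replace $g$ by the rounded function
$$g(r)=m^2(r+\varepsilon)^\delta,\qquad \varepsilon=e^{-\ell^5}.$$
The rounded system has orbits ejected from $P_2$ with a limiting angular momentum $I$ slightly below $m$. Put
$$k^2=g(0)-I^2,\qquad \lambda^{-2}=-2(h+\sigma I),\qquad q^2=1+\frac{g(r)-g(0)}{k^2}.$$
We assume $\frac12\ell^{-2}\le|k|\le2k_0$, with $k_0$ small and fixed. Hence $k\to0$ forces $\delta\to0$, $I\to m$ and $\lambda\to\lambda_0$.

We also allow $\delta=0$. In that case $g\equiv m^2$, there is no lower bound on $|k|$, and $\lambda$ is a free parameter in a fixed complex disc.

Let $\rho_0(w)=k\operatorname{sech}kw$ and $v_0(w)=-k\tanh kw$. We introduce a new time $w$ and unknowns $U,J$ by
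$$v=q\,v_0(w),\qquad r^2=\lambda^2\rho_0^2(1+U),\qquad L=I+J.$$
Differentiating $v=qv_0$ along (3) gives
$$\frac{d\tau}{dw}=\frac{q}{(1+U)N},\qquad N=1-\lambda^2(2\sigma J+2W+rW_r)-\frac{rg_r}{2k^2(1+U)}.$$
Equations (3) become
$$(\rho_0^2U)_w=2v_0\rho_0^2\Big(\frac{q^2}{N}-1\Big),\qquad J_w=\frac{\lambda^2q\rho_0^2W_\theta}{N},\qquad \theta_w=\frac{q(I+J-\sigma r^2)}{(1+U)N},\tag{4}$$
and (2) becomes
$$U=q^2-1-\frac{2IJ+J^2}{\rho_0^2}+2\lambda^2(1+U)(\sigma J+W).\tag{5}$$

We solve (4) on the ray $\Gamma=\{w:k(w-w_0)\le0\}$, with $\theta(w_0)=\theta_0$ and $|\operatorname{Im}\theta_0|\le2$. Two cases are needed, with $\kappa$ a large constant and $c$ a small one.

* **(a)** $I$ is real, $|\operatorname{Re}w_0|<1$ and $|\operatorname{Im}w_0|\le\pi/(2k)-\kappa$.
* **(b)** $w_0=0$, and $I$ is complex, within $c\,k(I_*)^3$ of a real value $I_*$. We choose $c$ so that $|\operatorname{Im}(I/k)|\le\frac12$.

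Write $\theta=\theta_0+I(w-w_0)+\chi$ and
$$d=\frac{\pi}{2|k|}-|\operatorname{Im}w_0|,\qquad \omega(w)=\frac1{|w-w_0|+d}.$$

**Lemma 1.** *If $\kappa$ is large and $k_0$ is small, equations (4) and (5) have a solution on $\Gamma$ with*
$$U=O(\omega^2),\quad J=O(|\rho_0|^2\omega^2),\quad \chi=O(1/d),\quad q-1=O(\delta^{1/2}\omega^2).$$
*The constants do not depend on $\kappa$. The solution is holomorphic in $(w_0,\theta_0,\lambda)$ in case (a), and in $(\theta_0,I)$ in case (b). Its values $L(w_0)=\Lambda(w_0,\theta_0)$ form an invariant graph.*

*Proof.* We first claim that, along $\Gamma$,
$$|\rho_0|=O\big(\omega e^{-|k(w-w_0)|/2}\big),\qquad \int_{-\infty}^w|v_0\rho_0^2|\,|dw|=O(|\rho_0(w)|^2).\tag{6}$$
Write $kw=-a+ib$ and $\xi=\sinh a$. Then
$$|\rho_0|=\frac{|k|}{(\xi^2+\cos^2b)^{1/2}},\qquad |v_0\,dw|\le\frac{|d\xi|}{(\xi^2+\cos^2b)^{1/2}},\qquad \cos b=\sin(|k|d)\ge\frac{2|k|d}{\pi}.$$
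These relations give (6) where $a\ge0$. The rest of $\Gamma$ has length at most 1. There $v_0=(\log\rho_0)_w$ is bounded, so (6) persists.

Consider continuous triples $(U,J,\chi)$ on $\Gamma$, with the norm
$$\sup_\Gamma\max\big(\omega^{-3/2}|U|,\ \omega^{-2}|J|,\ |\chi|\big).$$
On the unit ball, (6) gives $|r|e^{|\operatorname{Im}\theta|}=O(\omega)$. Therefore $W$, $rW_r$ and $W_\theta$ are $O(\omega^2)$.

If $\delta>0$, then $|\arg r|<3\pi/4$. Both $q^2-1$ and $rg_r/k^2$ are then
$$O\big(\delta\ell^9\min(1,|r|/\varepsilon)\big)=O(\delta^{1/2}\omega^2).$$
For $|w-w_0|\le\ell^8$, the last step holds because $\omega^{-2}=O(\ell^{16})$. Further out it follows from the exponential decay in (6), since $|k(w-w_0)|\ge\ell^6/2$. Consequently $N=1+O(\omega^2)$.

Integrate the first two equations of (4) from $-\infty$, and the third from $w_0$. By (6), the resulting operator sends the unit ball to triples with
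$$U=O(\omega^2),\qquad J=O(\omega^3),\qquad \chi=O(d^{-1/2}).$$
The operator is holomorphic and its image has norm $O(\kappa^{-1/2})$. By Cauchy's estimate, it is a contraction on the ball of radius $\frac12$. For the fixed point, $U=O(\omega^2)$ improves the last bound to $\chi=O(1/d)$.

The function $G$ is conserved and tends to zero at $-\infty$. Hence (5) holds, and it yields $J=O(|\rho_0|^2\omega^2)$.

The iterates starting from zero are holomorphic in the parameters and converge uniformly. Finally, a solution restricted to a slightly shorter ray solves the problem for that ray. Uniqueness therefore gives invariance. ∎

The next result measures how far the ejection orbits are from their mirror images, the collision orbits. It is proved in the Appendix.

**Proposition 2.** *There is an entire function $\Theta$, depending only on $\mu$ and $\sigma$ and real on the real axis, such that*
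$$\Lambda(0,\theta)-\Lambda(0,-\theta)=e^{-\pi I/2k}\big(\Theta(\lambda)\sin\theta+o(1)\big)\tag{7}$$
*as $k\to0$ with $I$ real, uniformly in $\delta$ and in $|\operatorname{Im}\theta|\le1$. Moreover,*
$$\Theta(\lambda)=\frac\pi8\,\mu^2(1-\mu)\lambda^5+O(\lambda^6).\tag{8}$$

We write $\Theta_0=\Theta(\lambda_0)$. By (8), the zeros of $\Theta$ are isolated. The values $C>C_\sigma$ with $\Theta_0=0$ thus form a bounded set, which can accumulate only at $C_\sigma$.

### 3.2 The return map

We now return to the true equations. Write $\Lambda(\theta,I)$ for $\Lambda(0,\theta)$. Case (b) of Lemma 1 gives $\Lambda=I+O(k^4)$ on discs of radius $ck^3$. In particular, $\partial_I\Lambda=1+O(k)$.

The mean of $\Lambda$ over $\theta$ equals $I$. To see this, follow the closed curve of solutions parametrized by real $\theta_0$. At fixed $w$ the form $v\,ds=v_0\,q\,ds$ is exact, so Poincaré's integral invariant reduces to $\oint L\,d\theta$. This integral tends to $2\pi I$ as $w\to-\infty$.

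There is therefore a function $S(\theta,I)=O(k^4)$, periodic in $\theta$ and of zero mean, with $\Lambda=I+S_\theta$. The formulas
$$L=I+S_\theta,\qquad \psi=\theta+S_I$$
define coordinates $(\psi,I)$ with $dL\wedge d\theta=dI\wedge d\psi$.

At $w=0$ we have $v'=-k^2(1+O(k^2))$. So (2) determines $r$ from $(\theta,L)$, and removing the rounding changes it by $O(\delta^\infty)$. The range $\ell^{-2}\le k\le k_0$ thus describes an annulus $\mathcal A\subset\Sigma$ of apocentres, on which
$$r=\lambda k\,(1+O(k^2)).\tag{9}$$

**Proposition 3.** *On $\mathcal A$, the return map $F:(\psi,I)\mapsto(\bar\psi,\bar I)$ is exact area-preserving, and*
$$\bar I=I+f+O(\delta^\infty),\qquad \bar\psi=\psi+u+\Phi(I+f)+O(\delta^\infty).\tag{10}$$
*Here*
$$\partial_\psi^i\partial_I^jf=O(k^{4-3j}),\qquad \partial_\psi^i\partial_I^ju=O(k^{1-3j}),\tag{11}$$
$$\Phi_I=-\frac4{\delta k}\big(1+O(\delta^{1/3})\big),\qquad \partial_I^j\Phi=O(\delta^{-1}\ell^{O(1)}).\tag{12}$$
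*As $k\to0$,*
$$f=e^{-\pi I/2k}\big(\Theta_0\sin\psi+o(1)\big),\tag{13}$$
*and this may be differentiated in $\psi$. The intermediate pericentre distance satisfies*
$$\delta\log(1/r_{\rm per})=k^2/m^2+O(k^4+\delta\ell^5).\tag{14}$$

*Proof.* We follow the orbit of an apocentre $(\theta_0,I)$ backwards to the preceding pericentre, and then use reversibility.

*Step 1: the outer arc.* Follow the rounded system back to $w_1=-\ell^2/k$. By Lemma 1(b), this takes a time $O(\ell^4)$. At $w_1$ we have $s=O(\ell^2)$ and
$$r=O(e^{-\ell^2}),\quad L=I+O(e^{-2\ell^2}),\quad v=k+O(\delta^{1/2}),\quad \theta-\theta_0=O(\ell^4).$$
These bounds hold on complex discs, so each derivative costs at most a factor $O(k^{-3})=O(\ell^6)$.

Along the real arc, $r\ge e^{-2\ell^2}$. The true and rounded fields (3) have bounded derivatives there, and they differ by $O(e^{-\ell^5/2})$ in every $C^j$ norm. Gronwall's inequality, applied to the orbit and its variational equations, loses only a factor $e^{O(\ell^4)}$. Hence the true arc agrees with the rounded one up to $O(\delta^\infty)$.

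*Step 2: the inner arc.* Going further back, $r$ decreases as long as $v>0$. All terms containing $r^2$ are therefore $O(\delta^\infty)$, also as functions of $\delta s$ and $\delta\theta$. In the time $\delta\tau$, equations (2) and (3) read, up to such errors,
$$\frac{d(\delta s)}{d(\delta\tau)}=v,\qquad \frac{dv}{d(\delta\tau)}=\mu e^{\delta s}=\frac{v^2+L^2}{2},\qquad \frac{d(\delta\theta)}{d(\delta\tau)}=L,\qquad \frac{dL}{d(\delta\tau)}=0.$$
So $v=0$ is reached transversally, after a bounded interval of $\delta\tau$. At this pericentre,
$$L_{\rm per}=I+O(\delta^\infty),\qquad \theta_{\rm per}=\theta(w_1)-\frac2\delta\arctan\frac{v(w_1)}{L(w_1)}+O(\delta^\infty).$$
Equation (2) gives $m^2r_{\rm per}^\delta=I^2+O(\delta^\infty)$, which implies (14).

By Step 1, $\theta_{\rm per}=\theta_0-\frac2\delta\arctan(k/I)$, up to a remainder whose derivatives are $O(\delta^{-1/2}\ell^{O(1)})$. The map $(\psi,I)\mapsto(\theta_{\rm per},L_{\rm per})$ preserves area, so $\partial_\psi\theta_{\rm per}=1+O(\delta^\infty)$. Therefore
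$$(\theta_{\rm per},L_{\rm per})=\big(\psi-\tfrac12\Phi(I),\,I\big)+O(\delta^\infty)\tag{15}$$
for some function $\Phi$. Since $\frac{d}{dI}\arctan(k/I)=-1/k$, this function satisfies (12).

*Step 3: reflection.* Let $(\theta,L)$ have coordinates $(\psi,I)$, and let its mirror image $(-\theta,L)$ have coordinates $(-\psi^+,I^+)$. By reversibility and (15), the forward orbit of $(\theta,L)$ has its next pericentre at $(\psi^++\frac12\Phi(I^+),I^+)+O(\delta^\infty)$.

Inverting (15) gives (10), with $f=I^+-I$ and $u=\psi^+-\psi$. These functions are determined by
$$\Lambda(-\theta,I^+)=\Lambda(\theta,I),\qquad \psi^+=\theta-S_I(-\theta,I^+).$$
Thus $f=O(k^4)$ and $u=O(k)$ on slightly smaller complex domains, which gives (11). Also,
$$f=\big(\Lambda(\theta,I)-\Lambda(-\theta,I)\big)(1+O(k)),\qquad \theta=\psi+O(k),$$
so (13) follows from (7). Exactness holds because the flow preserves $\oint L\,d\theta=\oint I\,d\psi$ for closed curves in $\Sigma$. ∎

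### 3.3 Reduction to the standard map

Let $M_K$ be the standard map
$$\bar Y=Y-K\sin\psi,\qquad \bar\psi=\psi+\bar Y.$$
The maps $M_K$ and $M_{-K}$ are conjugate by $\psi\mapsto\psi+\pi$. Define
$$X(I)=\frac{4e^{-\pi I/2k}}{\delta k}.$$
As $\delta\to0$, this quantity tends to 0 at the inner edge of $\mathcal A$ and to infinity at the outer edge.

Where $X$ lies between two positive constants, $k\sim\pi m/(2\ell)$. By (9), we then have $A/r=\pi I/(2k)+o(1)$, and so
$$\frac Ar=\ell+\log\ell+\log\frac{8}{\pi mX}+o(1).\tag{16}$$

**Corollary 4.** *Suppose that $\delta\to0$ and $X(I_*)\to X_*\in(0,\infty)$. Put*
$$Y=\Phi_I(I_*)(I-I_*)+Y_*,$$
*where $Y_*\in[0,2\pi)$ is congruent to $\Phi(I_*)$ modulo $2\pi$. Then $F$ converges to $M_{\Theta_0X_*}$ in every $C^j$ norm on compact sets of the $(\psi,Y)$ cylinder.*

*Proof.* Bounded $Y$ means $I-I_*=O(\delta k)$. By (12), $\Phi(I)=Y+O(\delta\ell^{O(1)})$ modulo $2\pi$, and the error has derivatives of the same order. By (11), $u\to0$ with all its derivatives.

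At $I=I_*$, (13) gives $\Phi_I(I_*)f\to-\Theta_0X_*\sin\psi$. For $j\ge1$, the $j$-th $Y$-derivative of $\Phi_I(I_*)f$ is $O((\delta k)^{j-1}k^{4-3j})$, which tends to zero. The same holds after differentiating in $\psi$. ∎

We shall use the following published results.

* **(R1)** $M_{0.9716}$ has an analytic, non-degenerate invariant graph with golden rotation number [11]. So, trivially, does $M_0$. By Moser's twist theorem [12], every exact area-preserving map close enough to either of them in $C^j$, for a fixed large $j$, has a nearby invariant $C^1$ graph carrying an irrational rotation.
* **(R2)** A non-contractible invariant Jordan curve of an area-preserving twist map is a Lipschitz graph (Birkhoff; see [13]).
* **(R3)** $M_K$ has no non-contractible invariant curve for $K\ge63/64$ [14].
* **(R4)** An ergodic measure of a smooth area-preserving surface map, with entropy $\mathfrak h$ and Lyapunov exponents $\pm\mathfrak l\ne0$, has Hausdorff dimension $2\mathfrak h/\mathfrak l$ [15].

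The numerical constants in (R1) and (R3) were established in those papers by computer-assisted proofs.

## 4 Orbit classification

**Theorem 1.** *Fix $\mu\in(0,1)$, $\sigma=\pm1$ and $C>C_\sigma$. For a sufficiently small fixed $R>0$, the following statements hold as $p\to2^-$.*

**(i)** *There is an encircling curve $\gamma_0$ on which $A/r=\ell+\log\ell+O(1)$. Every orbit launched from $\Sigma$ inside $\gamma_0$, at a distance $r\ge\exp(-1/(\delta\ell^2))$, stays for all time in a compact subset of $\{0<r<2A/\ell\}$.*

**(ii)** *If $\Theta_0\neq0$, then*
$$\frac A{r_\sigma(p)}=\ell+\log\ell+\log\frac{8|\Theta_0|}{\pi m\,K(p)},\qquad 0.9716\le\liminf K(p)\le\limsup K(p)\le\frac{63}{64}.$$

**(iii)** *If $\Theta_0\ne0$ and $\beta>0$, then for all $p$ close enough to 2 the energy surface contains a compact hyperbolic invariant set of Hausdorff dimension greater than $3-\beta$. Its orbits neither collide nor escape. Their apocentres lie outside the island, at $r=(1+o(1))A/\ell$.*

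*The condition $\Theta_0\ne0$ fails at most on a bounded discrete subset of $(C_\sigma,\infty)$.*

The last assertion was shown after Proposition 2. We take $R=\lambda_0k_0/4$ and prove the three parts in turn.

### 4.1 Region I: the interior of the island

Choose $I_*$ with $|\Theta_0|X(I_*)=0.9716$, or with $X(I_*)=1$ if $\Theta_0=0$. By Corollary 4 and (R1), $F$ has an invariant graph $\gamma_0$ on which $I-I_*$ and $dI/d\psi$ are $O(\delta k)$. It is also a $C^1$ graph over $\theta$. Formula (16) gives its position.

The orbits through $\gamma_0$ form an invariant torus. By (14), all its pericentres satisfy
$$\log(1/r_{\rm per})=(1+o(1))\frac{\pi^2}{4\delta\ell^2}.$$
They are therefore closer to $P_2$ than $\exp(-1/(\delta\ell^2))$.

Consider the smallest rectangle of the $(s,v)$ plane that contains the projection of the torus. On it, $v=O(k)$, $r<2A/\ell$ and $r^\delta=1+o(1)$. Hence (2) determines $L$ there with $\theta'>0$, and we may use $\theta$ as time.

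Each slice $\theta=\text{const}$ of the torus is a finite union of disjoint circles. A point enclosed by one of these circles remains enclosed, because orbits cannot cross the torus. It therefore stays in the rectangle for all time.

In each slice, the line $v=0$ meets the torus at exactly one point with $r\ge\exp(-1/(\delta\ell^2))$. This is the point of $\gamma_0$, and the crossing is transverse. All the initial conditions in (i) are therefore enclosed, which proves (i).

### 4.2 Region II: the edge of the island

Let $\Theta_0\ne0$. The curve $\gamma_0$ and (16) give $\liminf K(p)\ge0.9716$.

For the upper bound, let $\gamma$ be any other encircling curve. The orbits on $\gamma_0$ are dense in it, so $\gamma$ is disjoint from $\gamma_0$. We need only consider $\gamma$ outside $\gamma_0$, and then $\gamma\subset\mathcal A$.

By Proposition 3,
$$a:=\partial_\psi\bar\psi=1+O(k)+\Phi_I(I+f)f_\psi,\qquad e:=\partial_I\bar I=1+O(k),$$
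$$b:=-\partial_I\bar\psi=\frac4{\delta k}\big(1+O(k+\delta^{1/3})\big).$$
Thus $F$ is a twist map. Applying (R2) to the invariant annulus between $\gamma_0$ and $\gamma$, we find that $\gamma$ is a Lipschitz graph $I=\eta(\psi)$.

We now use Mather's argument [13]. Both $F$ and $F^{-1}$ preserve the cyclic order on $\gamma$. Hence, almost everywhere,
$$-\frac{e_-}{b_-}\le\frac{d\eta}{d\psi}\le\frac ab,\tag{17}$$
where the subscript denotes evaluation at the preimage. One iterate changes $k$ by a relative amount $O(k^2)$. So for small $k_0$, (17) implies $a\ge-2$ on all of $\gamma$.

Take the point of $\gamma$ where $\Theta_0\cos\psi=|\Theta_0|$. By (12) and (13), the inequality $a\ge-2$ gives $|\Theta_0|X\le4$ there, provided $k_0$ is small.

The left inequality in (17) gives $d\eta/d\psi\ge-\delta$. As $\eta$ is periodic, its oscillation is at most $2\pi\delta$. Therefore $\log X$ varies by only $O(\delta\ell^6)$ along $\gamma$. It follows that $a$ is bounded on $\gamma$, and (17) yields $d\eta/d\psi=O(\delta k)$.

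Now take any sequence of such curves with $\delta\to0$, and choose $I_*$ on each. Pass to a subsequence along which $|\Theta_0|X(I_*)\to K$. In the variable $Y$ of Corollary 4, the curves are uniformly bounded and uniformly Lipschitz. A further subsequence converges to an invariant graph of $M_{\pm K}$.

By (R3), $K\le63/64$. Together with (16), this proves (ii).

### 4.3 Region III: the chaotic zone

We use the anti-integrable construction of Aubry and Abramovici [16]. Hyperbolic sets of large dimension for the standard map on the torus go back to Duarte [17]. Here we need one that is compact in the cylinder.

Let $K$ be large. For each sequence of integers $j_n$ with $0\le j_n\le K/20$, consider the equations
$$\psi_n=-\arcsin\frac{\psi_{n+1}-2\psi_n+\psi_{n-1}+2\pi(j_{n+1}-j_n)}{K},\qquad n\in\mathbb Z.$$
The right-hand side is a contraction of $[-\pi/6,\pi/6]^{\mathbb Z}$. Its fixed point gives an orbit of $M_K$, with $Y_n=\psi_n-\psi_{n-1}+2\pi j_n$.

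The $j_n$ can be read off from the $Y_n$. These orbits therefore form a compact set conjugate to a full shift, of entropy at least $\log(K/20)$.

The variational equation is
$$\zeta_{n+1}=(2-K\cos\psi_n)\zeta_n-\zeta_{n-1}.$$
If $|\zeta_n|\ge|\zeta_{n-1}|$, it gives $|\zeta_{n+1}|\ge\frac K2|\zeta_n|$. The same holds backwards, so the set is hyperbolic. Also, $\|DM_K\|<2K$.

Choose $I_*$ with $|\Theta_0|X(I_*)=K$. By Corollary 4 and structural stability, $F$ has a conjugate hyperbolic set for all small $\delta$. By (R4), its measure of maximal entropy has dimension at least
$$\frac{2\log(K/20)}{\log(2K)},$$
which exceeds $2-\beta$ for large $K$. The flow direction adds 1 to the dimension. Formula (16) and part (ii) locate the set, which proves (iii). ∎

### 4.4 An overview analysis

Two complements describe the roles of the Jacobi constant and of a finite collision radius.

**Proposition 5.** *The following hold for small $R$ and for $p$ close to 2.*

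**(a)** *If $C<C_\sigma$, then $\Sigma\cap\{r\le R\}$ contains no apocentre, and hence no encircling curve.*

**(b)** *If $C>C_\sigma$, every orbit launched from $\Sigma$ with $\ell^{-3/2}\le r\le R$ comes within $\exp(-c/(\delta\ell^3))$ of $P_2$ at its next pericentre, for a constant $c>0$.*

*Proof.* (a) On $\Sigma$, equation (3) gives
$$v'=\delta\mu r^\delta+r^2\big(2h+2\sigma L+O(r^2)\big),$$
with $L$ bounded. If $r^p\le c\delta$, with $c$ small, the first term dominates. Otherwise $r^\delta=1+O(\delta\ell)$, and the bracket equals $C_\sigma-C+O(r^2+\delta\ell)>0$. In both cases $v'>0$.

(b) This follows from (9) and (14). ∎

Part (a) shows that the threshold $C_\sigma$ is sharp.

Part (b) shows that the limits $p\to2$ and $R_{\rm col}\to0$ do not commute, where $R_{\rm col}$ is the collision radius. Any fixed $R_{\rm col}$ eventually classifies all but a fraction $O(1/\ell)$ of the island's area as colliding. It does the same with the whole hyperbolic set of Theorem 1(iii). This agrees with the large, smooth collision basins seen in [2], although none of these orbits ever reaches $P_2$.

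## 5 Discussion and conclusions

We have described the motion near the strong primary as $p\to2^-$, for every mass ratio. The main outcomes are the following.

1. For $C>C_\sigma$ a stability island exists for all $p$ close to 2. For $C<C_\sigma$ there is no encircling curve in a fixed neighbourhood of the primary.
2. Apart from a discrete set of Jacobi constants, the radius of the island is asymptotic to $A/\log\frac1{2-p}$. Its edge is set by the breakup of the last invariant curve of the standard map.
3. For the same Jacobi constants, the island is bordered by bounded chaotic orbits whose dimension tends to that of the energy surface.
4. With a fixed collision radius, the chaotic set and almost all of the island are eventually counted as collision orbits.

The results are asymptotic. We give no explicit range of $p$, so they do not decide the particular case $p=1.95$. We also do not know whether $\Theta$ has any positive zeros. At such a zero the island still exists, but we obtain only the lower bound on its radius given by Theorem 1(i).

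## Appendix: The exponentially small kick

We prove Proposition 2, working in case (a) of Lemma 1. Put
$$w=iz,\qquad |z|\le T:=\frac{\pi}{2k}-\kappa,\qquad d=\frac\pi{2k}-|z|.$$
On this segment, $|\rho_0|$ is comparable to $1/d$.

**A linear equation.** For $J=O(d^{-4})$ and $|\operatorname{Im}\theta|\le2$, equation (5) has a unique small solution $U$, and $U=O(d^{-2})$. This determines $s$ as a function of $(w,\theta,L)$.

Up to an exact form, $v\,ds+L\,d\theta$ equals $L\,d\theta-\mathcal H\,dw$, where $\mathcal H=-\rho_0^2\int q\,ds$. So $\mathcal H(w,\theta,L)$ is the Hamiltonian of the $(\theta,L)$ equations. By (4), $\mathcal H_L=I+O(d^{-2})$.

Invariance of the graph means
$$\Lambda_w+\partial_\theta\big[\mathcal H(w,\theta,\Lambda)\big]=0.$$
By reversibility, $\Lambda(-w,-\theta)$ solves the same equation. The difference $E=\Lambda(w,\theta)-\Lambda(-w,-\theta)$ therefore satisfies
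$$E_w+\big((I+B)E\big)_\theta=0,\qquad B=O(d^{-2}).$$
Here $I+B$ is the average of $\mathcal H_L$ between the two graphs. For the Fourier coefficients in $\theta$, this reads
$$\frac{dE_n}{dz}=n\big(IE_n+(BE)_n\big).$$
Since $E$ is odd in $\theta$ at $z=0$, the mean $E_0$ vanishes identically. For $n\ge1$,
$$E_n(z)=e^{nI(z-T)}E_n(T)-n\int_z^Te^{nI(z-z')}(BE)_n(z')\,dz'.\tag{18}$$
For $n\le-1$ there is a symmetric formula, integrated from $-T$.

**An exponential bound.** Define
$$\nu(z)=e^{-I(T-|z|)},\qquad \|E\|=\sum_ne^{|n|}\sup_z\frac{|E_n(z)|}{\nu(z)}.$$
Analyticity gives $E_n=O(e^{-2|n|})$ and $B_n=O(d^{-2}e^{-2|n|})$. Thus $\|E\|$ is finite, and
$$|(BE)_n|\le c_n\,d^{-2}\nu,\qquad \sum_n e^{|n|}c_n=O(\|E\|).$$

For $z'\ge z$ we have $e^{I(z-z')}\nu(z')\le\nu(z)$. So the integral term in (18) is at most
$$c_n\,\nu(z)\;n\int_z^Te^{-(n-1)I(z'-z)}\,d(z')^{-2}\,dz'.\tag{19}$$
The factor after $c_n\nu(z)$ is at most $2/\kappa$ for $n=1$, and at most $2/(I\kappa^2)$ for $n\ge2$. The first term of (18) is at most $\nu(z)|E_n(T)|$.

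Hence $\|E\|\le O(1)+O(1/\kappa)\|E\|$. Fixing $\kappa$ large, we obtain $\|E\|=O(1)$.

For $z=0$ and $n\ge2$, split the integral in (19) at $T/2$. The factor is then seen to be $O(k^2)$, uniformly in $n$. Therefore
$$\sum_{|n|\ge2}e^{|n|}|E_n(0)|=O(k^2e^{-IT}).\tag{20}$$

**The first harmonic.** From (18),
$$e^{IT}E_1(0)=E_1(T)-\int_0^T\frac{(BE)_1(z)}{\nu(z)}\,dz.\tag{21}$$
The integrand is $O(d^{-2})$.

Let $k\to0$, with $\lambda$ converging and $d$ fixed. At $w=\pm i(\pi/2k-d)+x$, with $x\le0$, we have
$$\rho_0\to\frac1{\pm i(x\mp id)},\qquad v_0\to-\frac1{x\mp id},$$
and the terms containing $\delta$ tend to zero.

The integrands in Lemma 1 are $O(\omega^{3/2})$. By dominated convergence, each iterate of the contraction converges pointwise. The contraction rate is uniform, so the fixed point converges too. Hence $E$ and $B$ converge at each fixed $d$, to limits independent of the way in which $\delta$ tends to zero.

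Dominated convergence in the variable $d$ now shows that (21) has a limit. We define
$$\Theta(\lambda)=\lim_{k\to0}2i\,e^{\pi I/2k}E_1(0).$$
Since $E_{-1}(0)=-E_1(0)$, this limit and (20) give (7).

For $\delta=0$, the functions under the limit are holomorphic in $\lambda$ and uniformly bounded on any fixed disc. They do not depend on $\kappa$, and they are real for real $\lambda$. By Vitali's theorem, $\Theta$ is entire and the convergence is locally uniform.

**The leading Taylor coefficient.** Take $\delta=0$ and fix $k$. As $\lambda\to0$, equations (4) give $U,J=O(\lambda^4)$ and $\chi=O(\lambda^2)$. Consequently,
$$E(0,\theta)=\lambda^2\int_{-\infty}^{\infty}\rho_0^2\,W_\theta(\lambda\rho_0,\theta+Iw)\,dw+O(\lambda^6).$$
By (1), the term of order $\lambda^4$ has no first harmonic. At order $\lambda^5$, the coefficient of $\sin\theta$ is
$$\frac38(1-\mu)\int_{-\infty}^\infty\rho_0^5\cos Iw\,dw=\frac{\pi}{64}(1-\mu)(I^2+k^2)(I^2+9k^2)\operatorname{sech}\frac{\pi I}{2k}.$$
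Multiply by $e^{\pi I/2k}$ and let $k\to0$. The limit is
$$\frac{\pi}{32}(1-\mu)m^4=\frac\pi8\mu^2(1-\mu).$$
Locally uniform convergence implies convergence of the Taylor coefficients, so (8) follows. ∎
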